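\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mob}{\mathfrak{m}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}

\title[Isothermic triangulated surfaces and M\"obius vector fields]{Isothermic triangulated surfaces via M\"obius vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Lam and Pinkall on isothermic triangulated surfaces: M\"obius invariance, the characterization by conformal deformations, and the characterization by intersection angles of circumcircles and circumspheres. The defining equations say that a certain dual 1-form with values in the M\"obius vector fields is closed. Its primitives are the deformations that preserve the angles. No genericity assumption is made.
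\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Smooth isothermic surfaces are a classical topic of M\"obius geometry \cite{HJ}. Their first discrete counterparts were quadrilateral nets imitating conformal curvature line coordinates \cite{BP}. Lam and Pinkall \cite{LP} found a notion that needs no preferred coordinates and applies to every triangulation. The notation in the following definition is explained in Section \ref{sec:notations}.

\begin{definition}[\cite{LP}]\label{def:iso}
Let $f:V\to\R^3$ be a non-degenerate realization of an oriented triangulated surface, possibly with boundary. One calls $f$ \emph{isothermic} if some nonzero $\R^3$-valued dual 1-form $\tau$ satisfies $df(e_{ij})\times\tau(e^*_{ij})=0$ on all interior edges and
\[
\sum_j\tau(e^*_{ij})=0,\qquad \sum_j\langle df(e_{ij}),\tau(e^*_{ij})\rangle=0\qquad\forall i\in V_{int}.
\]
\end{definition}

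They showed that this class is M\"obius invariant, and they characterized it within both theories of discrete conformality, namely conformal equivalence of triangle meshes \cite{Luo,BPS} and circle patterns \cite{Schramm}. In Sections \ref{sec:mob} to \ref{sec:concircular} we reprove these results, which are Theorems 1.3--1.5 of \cite{LP}.

\begin{theorem}\label{thm:mob}
If $f$ is isothermic and $\sigma$ is a M\"obius transformation sending no vertex to infinity, then $\sigma\circ f$ is isothermic.
\end{theorem}

\begin{theorem}\label{thm:conf}
Let $f$ be a non-degenerate realization of a closed triangulated surface of genus $g$. Its infinitesimal conformal deformations form a space of dimension at least $|V|-6g+6$, and equality fails exactly when $f$ is isothermic.
\end{theorem}

\begin{theorem}\label{thm:angles}
For a non-degenerate realization $f$ of a simply connected triangulated surface the following are equivalent:
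\begin{enumerate}
\item $f$ is isothermic.
\item Some infinitesimal deformation of $f$, not induced by a M\"obius vector field, preserves the intersection angles of neighboring circumcircles and of neighboring circumspheres.
\end{enumerate}
\end{theorem}

In \cite{LP} each theorem has its own argument. The first follows from a calculation with an inversion, or from the projective invariance of self-stresses. The second uses the kernel and the image of a skew-adjoint operator on edge functions. For the third, the closing condition of the polygon of neighbors of a vertex is differentiated. Two global steps are then left to the reader: constructing a deformation from $\tau$, and showing that a deformation which preserves the angles and the length cross ratios is trivial.

We attach to each edge the dilation field having its endpoints as fixed points. Definition \ref{def:iso} then says that a multiple of this dual 1-form is closed, and Theorem \ref{thm:mob} is immediate. Theorem \ref{thm:conf} takes one summation by parts. For Theorem \ref{thm:angles} we match the motion of each face by a M\"obius vector field. Such a field is determined up to a rotation about the circumcircle. The angles between spheres single out one choice, and the angles between circles force neighboring choices to differ by a dilation. Both implications, including the two global steps, thus come down to passing between a closed 1-form and its primitive.

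Several ingredients are borrowed. Sending a vertex to infinity and interpreting $\langle df,\tau\rangle$ as a change of length cross ratios come from \cite{LP}. For meshes in the plane, the equations \eqref{eq:q} below and M\"obius transformations attached to faces appear in \cite{LP16}, and osculating M\"obius transformations and vector fields are studied in \cite{Lam}; see also \cite{HS}. Closed 1-forms with values in the M\"obius Lie algebra are a standard description of smooth isothermic surfaces (see \cite{BHPS}) and of isothermic quadrilateral nets \cite{BCHPR}. In the light cone model, the closedness of our form is the self-stress equation of \cite{LP}. Section \ref{sec:conf} is the usual duality between motions and stresses, and the link between conformal deformations and rigidity matrices is pointed out in \cite{LP18}. Our contribution is the use of osculating fields for surfaces in space and the resulting proof of Theorem \ref{thm:angles}. No result of these papers is assumed.

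The proofs are complete at the end of Section \ref{sec:angles} if every pair of adjacent triangles determines a sphere. Section \ref{sec:concircular} is needed only for the implication $(2)\Rightarrow(1)$ when some pairs do not, a case that is not discussed in the proof in \cite{LP}.

\section{Notations}\label{sec:notations}

Throughout, $M=(V,E,F)$ is a finite simplicial complex forming a connected oriented surface, possibly with boundary. Its interior vertices and edges form the sets $V_{int}$ and $E_{int}$. A realization $f:V\to\R^3$ is \emph{non-degenerate} if $df(e_{ij}):=f_j-f_i\neq0$ on every edge.

The faces to the left and to the right of an oriented interior edge $e_{ij}$ are written $\{ijk\}$ and $\{jil\}$. A \emph{dual 1-form} $\eta$ assigns vectors $\eta(e^*_{ij})=-\eta(e^*_{ji})$ to the oriented interior edges. It is \emph{closed} if $\sum_j\eta(e_{ij}^*)=0$ for all $i\in V_{int}$. A function $X$ on faces gives the closed dual 1-form
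\[
dX(e^*_{ij}):=X_{ijk}-X_{jil},
\]
and if $M$ is simply connected then all closed dual 1-forms arise in this way.

Lines and planes count as circles and spheres in $\R^3\cup\{\infty\}$. We write $\mob$ for the space of \emph{M\"obius vector fields}, the generators of one-parameter groups of M\"obius transformations. The M\"obius group is transitive on triples of distinct points, and the stabilizer of $\infty$ consists of the similarities. The infinitesimal versions of these two facts are:
\begin{itemize}
\item[(M1)] Any three velocities at three distinct points are the values of some $X\in\mob$.
\item[(M2)] The fields in $\mob$ vanishing at $0$ and $\infty$ are $x\mapsto\lambda x+\omega\times x$, with $\lambda\in\R$ and $\omega\in\R^3$.
\end{itemize}

\section{M\"obius invariance}\label{sec:mob}

The edge condition in Definition \ref{def:iso} means that $\tau(e^*_{ij})=q_{ij}\,df(e_{ij})/|df(e_{ij})|^2$ for a function $q:E_{int}\to\R$. The vertex conditions then read
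\begin{equation}\label{eq:q}
\sum_jq_{ij}\frac{f_j-f_i}{|f_j-f_i|^2}=0,\qquad\sum_jq_{ij}=0\qquad\forall i\in V_{int}.
\end{equation}
Let $Q(f)$ be the space of solutions. Thus $f$ is isothermic if and only if $Q(f)\ne0$.

Given distinct points $a$ and $b$, send them to $\infty$ and $0$ by a M\"obius transformation, and let $B_{a,b}\in\mob$ be the field that becomes the radial field $x\mapsto x$. Linear similarities preserve the radial field, so $B_{a,b}$ does not depend on the transformation chosen. The inversion in the unit sphere reverses the radial field. Hence
\begin{equation}\label{eq:B}
\sigma_*B_{a,b}=B_{\sigma(a),\sigma(b)},\qquad B_{b,a}=-B_{a,b},\qquad B_{\infty,b}(x)=x-b
\end{equation}
for every M\"obius transformation $\sigma$. Each $q:E_{int}\to\R$ therefore defines an $\mob$-valued dual 1-form
\[
\eta_q(e^*_{ij}):=q_{ij}B_{f_i,f_j}.
\]

\begin{lemma}\label{lem:closed}
A function $q$ lies in $Q(f)$ if and only if $\eta_q$ is closed.
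\end{lemma}

\begin{proof}
Let $i\in V_{int}$. The M\"obius transformation $x\mapsto(x-f_i)/|x-f_i|^2$ sends $f_i$ to $\infty$. By \eqref{eq:B} it turns $\sum_j\eta_q(e_{ij}^*)$ into the field
\[
x\mapsto\sum_jq_{ij}\Big(x-\frac{f_j-f_i}{|f_j-f_i|^2}\Big),
\]
which is zero exactly when \eqref{eq:q} holds at $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mob}]
Replacing $f$ by $\sigma\circ f$ replaces $\eta_q$ by $\sigma_*\eta_q$. Hence $Q(\sigma\circ f)=Q(f)$.
\end{proof}

\section{Infinitesimal conformal deformations}\label{sec:conf}

For $\dot f:V\to\R^3$ and $u:V\to\R$ we put
\[
\Phi(\dot f,u)_{ij}:=\frac{\langle\dot f_j-\dot f_i,f_j-f_i\rangle}{|f_j-f_i|^2}-\frac{u_i+u_j}{2}.
\]
The first term is the logarithmic derivative of the edge length. By definition, $\dot f$ is \emph{conformal} if for some $u$ this expression vanishes on all edges. We regard $\Phi$ as a linear map into $\R^{E_{int}}$, defined on the pairs $(\dot f,u)$ that vanish at the boundary vertices, if there are any.

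\begin{lemma}\label{lem:coker}
The orthogonal complement of $\Image\Phi$ is $Q(f)$.
\end{lemma}

\begin{proof}
Collecting the terms at each vertex gives
\[
\sum_{\{ij\}\in E_{int}}q_{ij}\Phi(\dot f,u)_{ij}=-\sum_{i\in V_{int}}\Big(\Big\langle\dot f_i,\sum_jq_{ij}\frac{f_j-f_i}{|f_j-f_i|^2}\Big\rangle+\frac{u_i}{2}\sum_jq_{ij}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
The three sums $u_i+u_j$ on a triangle determine $u$ at its vertices. So $\Ker\Phi$ is isomorphic to the space of infinitesimal conformal deformations. Euler's formula gives $|E|=3|V|+6g-6$, and by Lemma \ref{lem:coker}
\[
\dim\Ker\Phi=4|V|-|E|+\dim Q(f)=|V|-6g+6+\dim Q(f).\qedhere
\]
\end{proof}

\section{Preserving intersection angles}\label{sec:angles}

Each face $t$ has a circumcircle $C_t$. We call an interior edge $\{ij\}$ \emph{concircular} if $C_{ijk}=C_{jil}$. Every other interior edge has a circumsphere $S_{ij}$, with vertices $i,j,k,l$. As in \cite{LP}, circumcircles are \emph{neighbors} when their faces have an edge in common, and circumspheres are neighbors when they have a vertex in common.

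An infinitesimal deformation $\dot f$ is the derivative of a family $f^\varepsilon$ at $\varepsilon=0$. It gives a velocity to each circumcircle and circumsphere. We say that $\dot f$ \emph{preserves the angles} if every angle $\theta$ between neighbors satisfies $\theta(\varepsilon)=\theta(0)+o(\varepsilon)$. This includes angles equal to zero. A field $X\in\mob$ \emph{carries} a vertex, circle or sphere if its flow gives that object the same velocity as $\dot f$ does. A field carrying the vertices of a face also carries its circumcircle.

We use two normalizations, neither of which changes any angle. First, we may \emph{subtract} $X\in\mob$ from $\dot f$ and from all fields under consideration. This amounts to composing $f^\varepsilon$ with the flow of $X$ at time $-\varepsilon$, and it puts the objects carried by $X$ at rest. Second, we may apply a fixed M\"obius transformation. If a vertex at rest is placed at $\infty$, the circumcircles and circumspheres having that vertex are moving lines and planes.

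\begin{lemma}\label{lem:primitive}
Suppose that $X:F\to\mob$ satisfies $dX=\eta_q$ and that each $X_t$ carries the vertices of $t$. Then $q\in Q(f)$ and $\dot f$ preserves the angles. Moreover, $\dot f$ is induced by a M\"obius vector field if and only if $q=0$.
\end{lemma}

\begin{proof}
The form $dX$ is closed, so $q\in Q(f)$ by Lemma \ref{lem:closed}. If $q=0$, then $X$ is constant and induces $\dot f$.

Given an interior edge $\{ij\}$, subtract $X_{jil}$ and put $f_i=\infty$, $f_j=0$. Then $i,j,l$ are at rest and $\dot f_k=q_{ij}f_k$. So $q_{ij}$ is the logarithmic derivative of $|f_k|/|f_l|$. This quotient is a length cross ratio of the four points, and so $q_{ij}=0$ if $\dot f$ is induced by a M\"obius vector field. We also see that the plane $S_{ij}$, if it exists, is at rest. Hence each $X_t$ carries the circumspheres of the edges of $t$.

Now fix a vertex $i$, subtract the field of one face at $i$, and put $f_i=\infty$. The fields of all faces at $i$ become linear combinations of the fields $x-f_j$. They therefore move every line and every plane parallel to itself. Each circumcircle or circumsphere with vertex $i$ is carried by one of these fields, so the angles among them are preserved.
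\end{proof}

The next two lemmas recover $X$ from the deformation. In both we assume that $\dot f$ preserves the angles.

\begin{lemma}\label{lem:face}
Let $S$ be the circumsphere of an edge of a face $t$. Exactly one field $X_t\in\mob$ carries $S$ and the vertices of $t$. It carries the circumspheres of all edges of $t$.
\end{lemma}

\begin{proof}
By (M1) we may assume that the vertices of $t$ are at rest, with two of them at $0$ and $\infty$. By (M2) the fields carrying them are the rotations about the line $C_t$. The circumspheres of the edges of $t$ are planes turning about this line. They keep their angles, so they have a common angular velocity. The rotation with this angular velocity is $X_t$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $\{ij\}$ be an interior edge. Suppose $Y\in\mob$ carries the vertices of $\{jil\}$ and, if it exists, the sphere $S_{ij}$. Then for some $q_{ij}\in\R$ the field $Y+q_{ij}B_{f_i,f_j}$ carries the vertices of $\{ijk\}$ and, if it exists, $S_{ij}$.
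\end{lemma}

\begin{proof}
Subtract $Y$ and put $f_i=\infty$, $f_j=0$. The circumcircles are the lines $\R f_k$ and $\R f_l$, and the second is at rest. They either coincide or span the plane $S_{ij}$, which is at rest. In both cases the first line is at rest too, since the angle between the lines is preserved. Thus $\dot f_k=q_{ij}f_k$ for some $q_{ij}$, and the field $x\mapsto q_{ij}x$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:angles}]
$(1)\Rightarrow(2)$. Take $0\neq q\in Q(f)$. Since $\eta_q$ is closed and $M$ is simply connected, $\eta_q=dX$ for some $X:F\to\mob$. Define
\[
\dot f_i:=X_t(f_i),\qquad t\text{ any face containing }i.
\]
This does not depend on $t$, because $B_{f_i,f_j}$ vanishes at $f_i$. Lemma \ref{lem:primitive} gives (2).

$(2)\Rightarrow(1)$. Let $\dot f$ be as in (2). By (M1) there is more than one face, so every face has an interior edge. Assume that no edge is concircular; the remaining case is treated in Section \ref{sec:concircular}. Lemma \ref{lem:face} provides a field $X_t$ for every face. By Lemma \ref{lem:edge} and the uniqueness in Lemma \ref{lem:face},
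\[
X_{ijk}=X_{jil}+q_{ij}B_{f_i,f_j}\qquad\forall\{ij\}\in E_{int}.
\]
So $dX=\eta_q$, and Lemma \ref{lem:primitive} gives $0\ne q\in Q(f)$.
\end{proof}

\begin{remark}
If $M$ is simply connected and no edge is concircular, the proof shows more. The change of the logarithmic length cross ratios is an isomorphism from the angle-preserving deformations, modulo $\mob$, onto $Q(f)$.
\end{remark}

\section{Concircular edges}\label{sec:concircular}

A concircular edge has no circumsphere, so some of the conditions used above are missing. We show that enough of them remain. A \emph{cell} is the subcomplex formed by a maximal set of faces connected through concircular edges. All faces of a cell have the same circumcircle.

\begin{lemma}\label{lem:cell}
Suppose $M$ is simply connected and $f$ is not isothermic. Then every cell $K$ is a polygon triangulated by diagonals. Those of its sides that lie in $E_{int}$ form a connected, possibly empty, set.
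\end{lemma}

\begin{proof}
Let $K$ have $v$ vertices and $e$ edges, of which $v_b$ and $e_b$ lie on $\partial M$. By Theorem \ref{thm:mob} we may assume that $f_i=(x_i,0,0)$ on $K$. By Lemma \ref{lem:coker} the map $\Phi$ is onto. Hence the $e-e_b$ linear forms
\[
\Phi_{ij}=\frac{\dot x_j-\dot x_i}{x_j-x_i}-\frac{u_i+u_j}{2},\qquad\{ij\}\in E_{int}\cap K,
\]
are independent, even with the boundary variables set to zero. In particular $e-e_b\le2(v-v_b)$. We claim that $e\le2v-3$. Since $\partial M$ is empty or a single cycle, there are three cases.
\begin{itemize}
\item If $e_b=0$, regard the $e$ forms as functions of all $2v$ variables. They vanish on the three-dimensional space of data $(\dot x_i,u_i)=(P(x_i),P'(x_i))$, where $P$ is a polynomial of degree at most two. This gives the claim.
\item If $e_b>0$ and $\partial M\not\subset K$, then $v_b\ge e_b+1$, and so $e\le2v-2-e_b$.
\item If $e_b>0$ and $\partial M\subset K$, then $v_b=e_b\ge3$, and so $e\le2v-e_b$.
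\end{itemize}

Now build $K$ from one face by attaching faces along edges, one at a time. The number $e-2v$ starts at $-3$. It is unchanged by a face that brings a new vertex, and no other face decreases it. While only faces with new vertices are attached, we have a polygon triangulated by diagonals. The first face without a new vertex would bring a new edge. Otherwise its three edges would be sides of the polygon, which would then be that very face. A new edge would make $e>2v-3$, so no such face occurs.

Thus $K$ is a polygon and $e=2v-3$. By the three cases, either at most one side lies on $\partial M$, or the cycle $\partial M$ is the whole boundary of $K$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:angles}]
Suppose $\dot f$ preserves the angles and $f$ is not isothermic. We show that $\dot f$ is induced by a M\"obius vector field.

Consider a cell $K$. Its diagonals are concircular, and its sides in $E_{int}$ are not. If there is such a side, choose the field $X_t$ on the adjacent face $t$ of $K$ by Lemma \ref{lem:face}. Otherwise choose it on any face by (M1). The faces and diagonals of $K$ form a tree. So Lemma \ref{lem:edge} extends $X$ over $K$ in such a way that each field carries the vertices of its face and the jump across each diagonal $\{ij\}$ is a multiple of $B_{f_i,f_j}$.

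These fields also carry the circumspheres of the sides. Indeed, let two sides in $E_{int}$ meet at a vertex $i$, with faces $t,t'$ in $K$ and circumspheres $S,S'$, and suppose $X_t$ carries $S$. Subtract $X_{t'}$ and put $f_i=\infty$. Then $X_t$ is a combination of fields $x-f_j$, so the plane $S$ moves parallel to itself. The plane $S'$ can only turn about the resting line $C_{t'}=C_t\subset S$. Since its angle with $S$ is preserved, it is at rest. Thus $X_{t'}$ carries $S'$. By Lemma \ref{lem:cell} this argument reaches all sides in $E_{int}$.

We do this in every cell. Across the edges between cells, Lemmas \ref{lem:face} and \ref{lem:edge} apply as before. Hence $dX=\eta_q$ for some $q$. By Lemma \ref{lem:primitive} we have $q\in Q(f)=0$, and $\dot f$ is induced by a M\"obius vector field.
\end{proof}

\end{document}
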